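\documentclass[10pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[thm]
\numberwithin{equation}{section}

\def\CC{{\mathbb C}}
\def\HH{{\mathbb H}}
\def\RR{{\mathbb R}}
\def\e{\mathrm{e}}
\def\i{\mathrm{i}}
\def\scrC{{\mathcal C}}
\def\scrF{{\mathcal F}}
\def\scrG{{\mathcal G}}
\def\scrH{{\mathcal H}}
\def\scrT{{\mathcal T}}
\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}
\def\tr{\operatorname{tr}}
\def\diag{\operatorname{diag}}
\def\PSL{\operatorname{PSL}}

\begin{document}

\title[The sharp trace formula for point scatterers]{The sharp trace formula for point scatterers\\ on hyperbolic surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the range of validity of the trace formula for the Laplacian with finitely many delta potentials on a hyperbolic surface of finite area. The formula holds for all even test functions which are analytic in $|\Im\rho|\leq\sigma$ and decay like $|\rho|^{-\kappa}$ if and only if the strip reaches the perturbed ground state and $\kappa>\frac12$. It was known for one potential, at most one cusp, sufficiently large $\sigma$ and $\kappa>2$. We also prove that the relative wave trace converges pointwise to a finite sum of positive terms, except at the lengths of geodesic loops based at a scatterer, where we find its rate of divergence. The trace formula and the pointwise formula extend to surfaces of infinite area. Selberg's strip suffices once finitely many short geodesic segments are resummed.
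\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Selberg's trace formula \cite{S} expresses the spectrum of a hyperbolic surface through its closed geodesics. It applies to test functions which are analytic in a strip $|\Im\rho|\leq\frac12+\epsilon$. The width of this strip has two meanings: it is just enough to reach the lowest eigenvalue, and it is just enough to make the sum over geodesics converge. We show that the same coincidence occurs when the Laplacian is perturbed by delta potentials.

The spectral theory of these perturbations was developed by Colin de Verdi\`ere \cite{CdV}. Krein's formula \cite{Kr} describes the change in the spectrum by a spectral shift function, which Aissiou, Hillairet and Kokotov \cite{AHK} used to compute determinants. Hillairet \cite{Hi} obtained a semiclassical trace formula in dimension three. An exact formula on hyperbolic surfaces, in which the closed geodesics are replaced by diffractive orbits, was found by Uebersch\"ar \cite{U1,U2,U3}. He treats one potential on a surface of finite area with at most one cusp. His test functions decay like $|\rho|^{-2-\delta}$ and are analytic in a strip whose half-width satisfies $(\frac12+\sigma)^{1/2}\log(\frac12+\sigma)>C$, where $C$ depends on the surface and the potential. As far as we know this is the best result to date.

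We replace both conditions by optimal ones, for any finite number of potentials and cusps. Like Uebersch\"ar, we expand the logarithm of a relative zeta function. Two further observations drive the proof. First, every term of the expansion is the Laplace transform of a positive function, so that the series converges all the way to the first zero of the zeta function. Related positivity appears in the heat kernel of a point interaction in the Euclidean plane \cite{ABD}, and Erman and Turgut \cite{ET} applied the Perron--Frobenius theorem to the ground state of point interactions on manifolds. Second, the logarithm of the zeta function has bounded imaginary part. A normal families argument then controls the boundary terms at every height, even for test functions which do not decay.

\subsection{Notation}
Let $\Gamma\subset\PSL(2,\RR)$ be an infinite Fuchsian group, $X=\Gamma\backslash\HH$, and let $H=-\Delta\geq0$ be the Laplacian on $L^2(X)$. Fix inequivalent points $z_1,\dots,z_N\in\HH$, with stabilisers of orders $m_1,\dots,m_N$, and couplings $a=(a_1,\dots,a_N)\in\RR^N$. The perturbed operator $H_a$ acts as $-\Delta$ away from the $z_j$, on functions which satisfy
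\begin{equation}\label{bc}
F(z)=c_j\Big\{a_j-\frac{m_j}{2\pi}\Big(\log\frac{d(z,z_j)}{2}+\gamma_0\Big)\Big\}+o(1),\qquad z\to z_j,
\end{equation}
for some $c_j\in\CC$. Here $d$ is the hyperbolic distance and $\gamma_0$ is Euler's constant. For $N=1$ the coupling $a$ is the number $1/\beta$ of \cite{U1}. We write
\[
\lambda=\tfrac14+\rho^2=\tfrac14-w^2,\qquad w=\i\rho .
\]
Let $\sigma_\Gamma$ and $\sigma_a$ be the least $\sigma\geq0$ such that $[\frac14-\sigma^2,\infty)$ contains the spectrum of $H$ and of $H_a$ respectively. We shall see that $\sigma_a\geq\sigma_\Gamma$. If $X$ has finite area, then $\sigma_a>\sigma_\Gamma=\frac12$, and $\frac14-\sigma_a^2$ is the lowest eigenvalue of $H_a$.

For $\sigma>0$ and $\kappa\geq0$ let $\scrH(\sigma,\kappa)$ be the space of functions $h$ such that
\begin{enumerate}
\item[(i)] $h$ is even,
\item[(ii)] $h$ is analytic in a neighbourhood of the strip $|\Im\rho|\leq\sigma$,
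\item[(iii)] $h(\rho)\ll(1+|\rho|)^{-\kappa}$ in this strip.
\end{enumerate}
For $\kappa>\frac12$ we put $g(t)=\frac1{2\pi}\int_\RR h(\rho)\e^{-\i\rho t}d\rho$, in the $L^2$ sense.

Let $\psi$ be the digamma function. The function
\[
D_j(w)=a_j+\frac{m_j}{2\pi}\psi(\tfrac12+w)
\]
has simple real zeros $w_{j,0}>-\frac12>w_{j,1}>-\frac32>w_{j,2}>\cdots$. We define
\begin{equation}\label{defu}
u_j(t)=\sum_{n=0}^\infty\frac{\e^{w_{j,n}t}}{D_j'(w_{j,n})},\qquad
W_0(t)=\sum_{j=1}^N\sum_{n=0}^\infty\big(\e^{w_{j,n}t}-\e^{-(n+\frac12)t}\big)\qquad(t>0),
\end{equation}
and
\[
q_\ell(t)=\frac{1}{2\pi\sqrt{2(\cosh t-\cosh\ell)}}\qquad(t>\ell).
\]
These functions are positive in the stated ranges, and we extend them by zero to $\RR$.

A \emph{segment} is a triple $(i,\gamma,j)$, with $\gamma\in\Gamma$, whose length $d(z_i,\gamma z_j)$ is positive. It is a \emph{loop} if $i=j$. Only finitely many segments are shorter than a given bound, so there is a least length $\ell_0>0$. A \emph{diffractive orbit} $p$ is a sequence of $k=k(p)\geq1$ segments $(j_n,\gamma_n,j_{n+1})$, $1\leq n\leq k$, with $j_{k+1}=j_1$. If their lengths are $\ell_1,\dots,\ell_k$, we set
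\begin{equation}\label{defW}
W_p(t)=\frac tk\,(u_{j_1}*q_{\ell_1}*\cdots*u_{j_k}*q_{\ell_k})(t).
\end{equation}
Thus $W_p\geq0$, and $W_p(t)=0$ for $t<\ell_1+\dots+\ell_k$.

\subsection{The compact case}
If $X$ is compact, we list the eigenvalues $\lambda_n=\frac14+\rho_n^2$ of $H$ and $\lambda^a_n=\frac14+(\rho_n^a)^2$ of $H_a$ in increasing order, with multiplicity, starting from $n=0$.

\begin{thm}\label{thm1}
Let $X$ be compact.
\begin{itemize}
\item[(a)] If $\sigma\geq\sigma_a$ and $\kappa>\frac12$, then for every $h\in\scrH(\sigma,\kappa)$
\begin{equation}\label{trace}
\sum_{n=0}^\infty\{h(\rho_n^a)-h(\rho_n)\}=\int_0^\infty g(t)W_0(t)\,dt+\sum_p\int_0^\infty g(t)W_p(t)\,dt .
\end{equation}
The series on the left converges. The integrals and the sum over all diffractive orbits converge absolutely.
\item[(b)] If $\sigma<\sigma_a$, there is a function $h$, lying in $\scrH(\sigma,\kappa)$ for all $\kappa$, for which every integral in \eqref{trace} is finite and positive, but the sum over $p$ diverges.
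\item[(c)] For every $\sigma$ there is $h\in\scrH(\sigma,\frac12)$ for which the left side of \eqref{trace} diverges.
\end{itemize}
\end{thm}

The functions $h(\rho)=\cos\rho t$ do not decay, and for the Laplacian alone their trace is only a distribution in $t$. The relative trace converges pointwise, with an explicit exceptional set. Let
\[
M(t)=\sum_{j=1}^N\#\{z\in\Gamma z_j\mid d(z_j,z)=t\}.
\]

\begin{thm}\label{thm2}
Let $X$ be compact and $t>0$. If $t$ is not the length of a loop, then
\begin{equation}\label{wave}
2\sum_{n=0}^\infty\{\cos\rho_n^at-\cos\rho_nt\}=W_0(t)+\sum_pW_p(t)>0 .
\end{equation}
The series on the left converges in the ordinary sense, and only finitely many terms on the right are nonzero. If $t$ is the length of a loop, then as $T\to\infty$
\begin{equation}\label{landau}
2\sum_{\lambda_n\leq\frac14+T^2}\{\cos\rho_n^at-\cos\rho_nt\}\sim\frac{t\,M(t)}{\sqrt{\pi\sinh t}}\,\frac{\sqrt T}{\log T}.
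\end{equation}
\end{thm}

Formula \eqref{landau} resembles Landau's formula \cite{La}, which detects the prime powers from the zeros of the Riemann zeta function. It shows that the two spectra determine the function $M$.

\subsection{The noncompact case}
For general $\Gamma$ the difference of the traces is expressed by the spectral shift function $\xi$. This function takes values in $[0,N]$, vanishes below $\frac14-\sigma_a^2$, and satisfies
\begin{equation}\label{krein}
\operatorname{Tr}\{(H_a-\lambda)^{-1}-(H-\lambda)^{-1}\}=\int_\RR\frac{\xi(\mu)\,d\mu}{(\mu-\lambda)^2}.
\end{equation}
Given an even function $h$, write $h(\rho)=f(\frac14+\rho^2)$ and define the truncated relative trace
\[
\scrT_T(h)=-\int_{\frac14-\sigma_a^2}^{\frac14+T^2}f'(\mu)\xi(\mu)\,d\mu .
\]

\begin{thm}\label{thm3}
Let $\Gamma$ be any infinite Fuchsian group. In Theorems \ref{thm1} and \ref{thm2} replace the partial sums over the eigenvalues by $\scrT_T(h)$, and the full series by $\lim_{T\to\infty}\scrT_T(h)$. Then Theorem \ref{thm1}(a) holds for $\sigma>\sigma_a$, and Theorems \ref{thm1}(c) and \ref{thm2} hold as stated. If $\sigma_a>\sigma_\Gamma$, in particular if $X$ has finite area, then Theorem \ref{thm1}(a) also holds for $\sigma=\sigma_a$, and Theorem \ref{thm1}(b) holds.
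\end{thm}

On a surface of infinite area it may happen that $\sigma_a=\sigma_\Gamma$. In that case we make no claim about $\sigma\leq\sigma_a$.

For surfaces with cusps the spectral side has a more familiar form. Let $\varphi$ and $\varphi_a$ be the determinants of the scattering matrices of $H$ and $H_a$, and let $n_a$ be the order at $w=0$ of the relative zeta function \eqref{defZ}, counted negatively for a pole.

\begin{thm}\label{thm4}
Let $X$ be noncompact and of finite area, and let $h\in\scrH(\sigma_a,\kappa)$ with $\kappa>0$. Then
\begin{equation}\label{cusps}
\begin{split}
\scrT_T(h)=\;&\sideset{}{'}\sum_{\lambda^a_n\leq\frac14+T^2}h(\rho_n^a)-\sideset{}{'}\sum_{\lambda_n\leq\frac14+T^2}h(\rho_n)+\tfrac12n_ah(0)\\
&-\frac1{4\pi}\int_{-T}^Th(\rho)\Big\{\frac{\varphi_a'}{\varphi_a}-\frac{\varphi'}{\varphi}\Big\}(\tfrac12+\i\rho)\,d\rho+o(1),
\end{split}
\end{equation}
where the sums run over the eigenvalues other than $\frac14$, with multiplicity. If $\kappa>2$, each sum and each of the two integrals converges absolutely as $T\to\infty$.
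\end{thm}

\begin{remark}
For $N=1$ and a simple pole at $w=0$, the term $\frac12n_ah(0)$ agrees with the term $\frac12\delta_\Gamma h(0)$ on the other side of the formula in \cite{U1,U3}. There need not be a pole, however. For the modular group $E(z,\frac12)$ vanishes identically and $\frac14$ is not an eigenvalue. The relative zeta function is then regular at $0$, and $n_a=0$ for all but one coupling, although $\delta_\Gamma=1$. In this case the term in \cite{U1,U3} has to be corrected.
\end{remark}

Section 2 constructs $H_a$ and $\xi$. In Section 3 we expand the relative zeta function in diffractive orbits, and in Section 4 we bound it near the critical line. Sections 5 and 6 prove Theorems \ref{thm1}--\ref{thm3}, and Section 7 proves Theorem \ref{thm4}. By Theorem \ref{thm1}(b), formula \eqref{trace} is false for Selberg's class of test functions. Section 8 gives a resummed formula which holds for that class and for every coupling.

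\section{Self-adjoint extensions on automorphic functions}

\subsection{The Green's function}
We recall the following from \cite[Chapters 1 and 5]{Iw}, taking the resolvent to be positive. The free Green's function at distance $\ell$ is
\[
G_w(\ell)=\int_0^\infty\e^{-wt}q_\ell(t)\,dt,\qquad\Re w>-\tfrac12 .
\]
As $\ell\to0$ it equals $-\frac1{2\pi}\{\log\frac\ell2+\gamma_0+\psi(\frac12+w)\}+o(1)$. For $\Re w>\frac12$ the resolvent $R_\lambda=(H-\lambda)^{-1}$ has the kernel $G^\Gamma_w(z,z')=\sum_{\gamma\in\Gamma}G_w(d(z,\gamma z'))$.

\begin{lem}\label{green}
Let $\ell\geq\ell_0$. For fixed $y\geq0$ we have $G_y(\ell)\asymp\e^{-(y+\frac12)\ell}$. Uniformly for $\Re w\geq0$ and $|w|\geq1$,
\begin{equation}\label{Gasymp}
G_w(\ell)=\frac{\e^{-w\ell}}{\sqrt{8\pi w\sinh\ell}}\,\big(1+O(|w|^{-1})\big).
\end{equation}
\end{lem}
\begin{proof}
We have $2(\cosh(\ell+x)-\cosh\ell)=\e^{\ell+x}(1-\e^{-x})(1-\e^{-2\ell-x})$. Writing $(1-v)^{-1/2}=\sum b_nv^n$, we obtain
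\[
G_w(\ell)=\frac{\e^{-(w+\frac12)\ell}}{2\pi}\sum_{n=0}^\infty b_n\e^{-2n\ell}\,\mathrm B(w+n+\tfrac12,\tfrac12),
\]
where $\mathrm B$ is the beta function. This gives the first claim. By Stirling's formula the beta function equals $\sqrt{\pi/w}\,(1+O((n+1)/|w|))$, and summing over $n$ gives \eqref{Gasymp}.
\end{proof}

\subsection{Self-adjoint extensions}
The map $\tau F=(F(z_j))_j$ from the domain of $H$ onto $\CC^N$ is bounded in the graph norm, and its kernel is dense in $L^2(X)$. Let $\dot H$ be the restriction of $H$ to $\ker\tau$. For $\lambda$ in the resolvent set of $H$ let $\scrG_\lambda=(\tau R_{\bar\lambda})^*$. This map is injective, and for $\Re w>\frac12$ it is given by $\scrG_\lambda c=\sum_jc_jG^\Gamma_w(\cdot,z_j)$. For such $w$ define the symmetric matrices
\begin{equation}\label{defS}
D(w)=\diag(D_j(w)),\qquad K_{ij}(w)=\sum_{(i,\gamma,j)}G_w(d(z_i,\gamma z_j)),\qquad S(w)=D(w)-K(w),
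\end{equation}
where the sum runs over the segments from $i$ to $j$. We also write $S_\lambda$ for $S(w)$. The resolvent identity gives
\begin{equation}\label{res}
\scrG_\lambda-\scrG_\mu=(\lambda-\mu)R_\lambda\scrG_\mu,\qquad
S_\lambda-S_\mu=-\tau(\scrG_\lambda-\scrG_\mu)=-(\lambda-\mu)\scrG_{\bar\lambda}^*\scrG_\mu .
\end{equation}
Hence $S_\lambda$ extends analytically to the resolvent set of $H$, with $S_{\bar\lambda}=S_\lambda^*$.

The domain of $H_a$ consists of the functions $F=F_0+\scrG_\lambda c$, with $F_0$ in the domain of $H$ and $\tau F_0=S_\lambda c$. The last condition is exactly \eqref{bc}. The operator acts by $(H_a-\lambda)F=(H-\lambda)F_0$. We use Krein's resolvent formula in the following form \cite{AK,Po}. The operator $H_a$ is a self-adjoint extension of $\dot H$. A point $\lambda$ of the resolvent set of $H$ lies in the resolvent set of $H_a$ if and only if $S_\lambda$ is invertible, and then
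\begin{equation}\label{kreinres}
(H_a-\lambda)^{-1}=R_\lambda+\scrG_\lambda S_\lambda^{-1}\scrG_{\bar\lambda}^*.
\end{equation}
The \emph{relative zeta function} is
\begin{equation}\label{defZ}
Z(w)=\det S(w).
\end{equation}

\begin{lem}\label{bottom}
The series in \eqref{defS} converge absolutely for $\Re w>\sigma_\Gamma$. We have $\sigma_\Gamma\leq\sigma_a<\infty$, and $S(y)$ is positive definite for $y>\sigma_a$. If $X$ has finite area, then $\sigma_a>\sigma_\Gamma=\frac12$.
\end{lem}
\begin{proof}
Each $K_{ij}$ is the Laplace transform of a nonnegative function, and $K=D-S$ continues analytically to $\Re w>\sigma_\Gamma$. By Landau's theorem \cite[Chapter II, \S5]{Wi}, the abscissa of convergence of such a transform is a singular point. This proves the first claim.

For large $y$ the matrix $S(y)$ is positive definite, because $D_j(y)\to\infty$ and $K(y)\to0$. So $H_a$ is bounded below. For these $y$, \eqref{kreinres} gives $(H_a-\lambda)^{-1}\geq R_\lambda\geq0$, whence $\sigma_a\geq\sigma_\Gamma$. On $y>\sigma_a$ the real symmetric matrix $S(y)$ is invertible, so it stays positive definite. If the area is finite, the constant eigenfunction gives $S_{11}(y)\to-\infty$ as $y\downarrow\frac12$, and therefore $\sigma_a>\frac12$.
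\end{proof}

\subsection{The spectral shift function}
By \eqref{res}, $\Im S_\lambda=-(\Im\lambda)\scrG_\lambda^*\scrG_\lambda$. So for $\Im\lambda>0$ the eigenvalues of $S_\lambda$ lie in the open lower half-plane. Using the principal branch we may therefore define
\[
L_\lambda=L(w)=\tr\log S(w),\qquad\lambda\in\CC\setminus[\tfrac14-\sigma_a^2,\infty),\quad\Re w>0 .
\]
This is an analytic logarithm of $Z$. It is real for $\lambda<\frac14-\sigma_a^2$, and $-N\pi<\Im L_\lambda<0$ for $\Im\lambda>0$. The Herglotz representation of $-L_\lambda$ reads
\begin{equation}\label{herglotz}
L_\lambda=\text{const}+\int_\RR\Big(\frac1{\lambda-\mu}+\frac\mu{1+\mu^2}\Big)\xi(\mu)\,d\mu,\qquad
\xi(\mu)=\frac1\pi\Im L_{\mu-\i0}\in[0,N],
\end{equation}
with a real constant. By \eqref{res} and \eqref{kreinres} the trace in \eqref{krein} is $-\partial_\lambda L_\lambda$. So $\xi$ is the spectral shift function.

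The next lemma is a standard property of Weyl functions. We include the proof because we need it for embedded eigenvalues.

\begin{lem}\label{jump}
Suppose that $S_\lambda$ continues meromorphically from $\Im\lambda<0$ to a neighbourhood of a real point $\mu_0$, and that $\ker(H-\mu_0)$ has finite dimension. Then the order of $\det S_\lambda$ at $\mu_0$ and the jump of $\xi$ at $\mu_0$ both equal
\[
\dim\ker(H_a-\mu_0)-\dim\ker(H-\mu_0).
\]
\end{lem}
\begin{proof}
The jump equals the order by \eqref{herglotz}. Fix a nonreal $\mu$ and put $\scrF_\lambda=\scrG_\lambda S_\lambda^{-1}$. From \eqref{res} and \eqref{kreinres} we get
\begin{align*}
S_\lambda-S_{\bar\mu}&=-(\lambda-\bar\mu)\,\scrG_\mu^*\{1+(\lambda-\mu)(H-\lambda)^{-1}\}\scrG_\mu,\\
S_\lambda^{-1}-S_{\bar\mu}^{-1}&=(\lambda-\bar\mu)\,\scrF_\mu^*\{1+(\lambda-\mu)(H_a-\lambda)^{-1}\}\scrF_\mu .
\end{align*}
Let $\lambda$ tend to $\mu_0$ vertically. The spectral theorem shows that $S_\lambda$ and $S_\lambda^{-1}$ have at most simple poles. Their residues are nonzero multiples of $\scrG_\mu^*\Pi\scrG_\mu$ and $\scrF_\mu^*\Pi_a\scrF_\mu$, where $\Pi$ and $\Pi_a$ project onto the two eigenspaces.

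Both $\scrG_\mu^*$ and $\scrF_\mu^*$ have the range of $\dot H-\bar\mu$ as kernel. An eigenfunction of $H$ or $H_a$ lies in this range if and only if it lies in the domain of $\dot H$. Hence the two residues have ranks $\dim\ker(H-\mu_0)-e$ and $\dim\ker(H_a-\mu_0)-e$, where $e=\dim\ker(\dot H-\mu_0)$.

Now write $S_\lambda$ in local Smith form $U_\lambda\diag((\lambda-\mu_0)^{n_i})V_\lambda$, with $U,V$ analytic and invertible. All $n_i$ lie in $\{-1,0,1\}$, and the two ranks count the exponents $-1$ and $1$ respectively. The order of the determinant is $\sum n_i$.
\end{proof}

If $X$ is compact, then $\det S_\lambda$ is meromorphic in $\CC$ and real on $\RR$. So $\xi$ is a step function, and by Lemma \ref{jump} it is the difference of the two counting functions. Since $\xi\geq0$, we have $\lambda_n^a\leq\lambda_n$ and
\begin{equation}\label{xicompact}
\xi=\sum_{n\geq0}\mathbf 1_{[\lambda_n^a,\lambda_n)}\quad\text{almost everywhere}.
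\end{equation}

\section{The relative zeta function}

We begin with the contribution of a single visit to a scatterer. The zeros $w_{j,n}$ which occur here were related to the perturbed spectrum of the sphere in \cite[Section 8]{U1}.

\begin{lem}\label{pos}
The functions $u_j$ and $W_0$ are positive and smooth on $(0,\infty)$. For $\Re w>w_{j,0}$, respectively $\Re w>\max_jw_{j,0}$,
\[
\frac1{D_j(w)}=\int_0^\infty\e^{-wt}u_j(t)\,dt,\qquad\sum_{j=1}^N\frac{D_j'}{D_j}(w)=\int_0^\infty\e^{-wt}W_0(t)\,dt .
\]
\end{lem}
\begin{proof}
We drop the index $j$. The series $\psi(s)=-\gamma_0+\sum_{n\geq0}(\frac1{n+1}-\frac1{n+s})$ shows that $D$ preserves the upper half-plane. It also shows that $D$ increases from $-\infty$ to $+\infty$ between consecutive poles $-n-\frac12$, and on $(-\frac12,\infty)$. This locates the zeros $w_n$ and gives $r_n=1/D'(w_n)>0$.

The function $-1/D$ is a meromorphic Herglotz function. It tends to zero along the imaginary axis, so its representation has no linear term. Therefore
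\[
\frac1{D(w)}-\frac1{D(y)}=\sum_nr_n\Big(\frac1{w-w_n}-\frac1{y-w_n}\Big).
\]
Take $w>w_0$ and let $y\to+\infty$. Monotone convergence gives $1/D(w)=\sum_nr_n/(w-w_n)$, which is the Laplace transform of $u$.

Next, $\log D$ is a Herglotz function with bounded imaginary part. Its imaginary part on the real axis is $\pi$ on the intervals $(-n-\frac12,w_n)$ and $0$ elsewhere. Differentiating its representation, we find
\[
\frac{D'}{D}(w)=\sum_n\Big(\frac1{w-w_n}-\frac1{w+n+\frac12}\Big).
\]
The terms of the series for $W_0$ are positive, so it may be transformed termwise. Both identities extend analytically to complex $w$. Finally, $w_n=-n+O(1)$ and $\sum r_n/(n+1)<\infty$, so the series \eqref{defu} may be differentiated termwise for $t>0$.
\end{proof}

For a diffractive orbit $p$ put
\[
A_p(w)=\prod_{n=1}^{k(p)}\frac{G_w(\ell_n)}{D_{j_n}(w)} .
\]
By Lemma \ref{pos},
\begin{equation}\label{laplace}
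\frac{A_p(w)}{k(p)}=\int_0^\infty\e^{-wt}\,\frac{W_p(t)}{t}\,dt,\qquad\Re w>\max_jw_{j,0}.
\end{equation}
This half-plane contains $\Re w>\sigma_a$, because $D_j(y)\geq S_{jj}(y)>0$ for $y>\sigma_a$. Let
\[
\eta(w)=\frac{1}{(|w|+2)^{1/2}\log(|w|+2)},
\]
and note that $\eta^2$ is integrable on vertical lines.

\begin{prop}\label{expand}
Let $y'>\sigma_\Gamma$. There is $R=R(y')$ such that the following holds for every $y>\sigma_a$. On the set
\[
\Omega=\{\Re w\geq y\}\cup\{\Re w\geq y',\ |\Im w|\geq R\}
\]
we have
\begin{equation}\label{major}
\sum_p|A_p(w)|\ll\eta(w),\qquad\sum_{k(p)\geq2}|A_p(w)|\ll\eta(w)^2 .
\end{equation}
In a neighbourhood of $\Omega$ we have
\begin{equation}\label{Zexp}
Z(w)=\prod_{j=1}^ND_j(w)\cdot\exp\Big\{-\sum_p\frac{A_p(w)}{k(p)}\Big\}.
\end{equation}
\end{prop}
\begin{proof}
Let $P(w)$ be the matrix with entries $|D_i(w)|^{-1}\sum_{(i,\gamma,j)}|G_w(d(z_i,\gamma z_j))|$. Then
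\[
\sum_{k(p)=k}|A_p(w)|=\tr P(w)^k .
\]
For $\Re w\geq y'$ and large $|w|$ we have $|D_i(w)|\gg\log|w|$, so Lemmas \ref{green} and \ref{bottom} give $\|P(w)\|\ll\eta(w)$. Choose $R$ so that $\|P(w)\|\leq\frac12$ for $\Re w\geq y'$ and $|w|\geq R$. Then \eqref{major} holds for these $w$.

Now let $\Re w\geq y$. Since $u_i$ and $q_\ell$ are nonnegative, $P(w)\leq P(y)=D(y)^{-1}K(y)$ entry by entry. The matrix $P(y)$ is similar to the symmetric matrix $D(y)^{-1/2}K(y)D(y)^{-1/2}$, whose eigenvalues are less than $1$ because $S(y)$ is positive definite. As the entries are nonnegative, the Perron--Frobenius theorem shows that the spectral radius $\theta$ of $P(y)$ is an eigenvalue. Hence $\theta<1$ and $\tr P(w)^k\leq N\theta^k$. This gives \eqref{major} on the remaining bounded part of $\Omega$.

In both regions $D^{-1}K$ has spectral radius less than $1$. So $\det(1-D^{-1}K)=\exp\{-\sum_k\frac1k\tr(D^{-1}K)^k\}$, which is \eqref{Zexp}. Applying the argument with slightly smaller $y$ and $y'$, and then increasing $R$, gives \eqref{Zexp} in a neighbourhood of $\Omega$.
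\end{proof}

\begin{remark}
Grouping cyclic permutations and repetitions in \eqref{Zexp} gives the Euler product $Z=\prod_jD_j\prod_{[p]}(1-A_p)$ over cyclic classes of primitive orbits. It converges absolutely for $\Re w>\sigma_a$.
\end{remark}

\begin{lem}\label{critical}
If $\sigma_a>\sigma_\Gamma$, then $\max_jw_{j,0}<\sigma_a$ and $\sum_pA_p(\sigma_a)/k(p)=+\infty$.
\end{lem}
\begin{proof}
The point $\frac14-\sigma_a^2$ lies in the spectrum of $H_a$ and not in that of $H$. So $S(\sigma_a)$ is positive semidefinite and singular. Since $\Gamma$ is infinite, there are loops at every $z_j$, and $D_j(\sigma_a)\geq K_{jj}(\sigma_a)>0$. This proves the first claim. At $w=\sigma_a$ the matrix $D^{-1}K$ has real eigenvalues, one of which is $1$. Hence $\tr(D^{-1}K)^k\geq1$ for every even $k$. All terms of the series are positive, so it diverges.
\end{proof}

\section{Bounds on the relative zeta function}

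Put $\Lambda_T=\sum_j\log(\frac{m_j}{2\pi}\log T)$. The following lemma holds without any choice of good heights $T$.

\begin{lem}\label{height}
As $T\to\infty$ we have $L(x\pm\i T)-\Lambda_T\to0$ for every $x>0$, and also in $L^1(0,y)$ for every $y>0$. Moreover
\begin{equation}\label{clump}
\int_{T-1}^T\xi(\tfrac14+r^2)\,dr\to0 .
\end{equation}
\end{lem}
\begin{proof}
By conjugation it suffices to take the upper sign. From \eqref{herglotz} we get $|\partial_\lambda L_\lambda|\leq N\pi/|\Im\lambda|$, that is,
\[
|L'(w)|\leq\frac{N\pi|w|}{\Re w\,|\Im w|}.
\]
So the functions $F_T(w)=L(w+\i T)-\Lambda_T$ satisfy $F_T'(w)\ll1/\Re w$ on each bounded subset of $\Re w>0$, uniformly for large $T$.

For $\Re w>\frac12$ we have $S(w+\i T)/\log T\to\diag(m_j/2\pi)$, and hence $F_T(w)\to0$. The family $F_T$ is therefore locally bounded in $\Re w>0$, and Vitali's theorem gives $F_T\to0$ in the whole half-plane. The bound for $F_T'$ also gives $F_T(x)\ll1+|\log x|$ on $(0,y)$. Dominated convergence proves the claim in $L^1$.

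For $w=1+\i T$ we have $\Im\lambda=-2T$, and $|\frac14+r^2-\lambda|\ll T$ when $T-1\leq r\leq T$. Since $\xi\geq0$, \eqref{herglotz} bounds the integral in \eqref{clump} by a constant times $\Im L(1+\i T)=\Im F_T(1)$.
\end{proof}

For compact $X$, \eqref{clump} says that the perturbed eigenvalues clump with the unperturbed ones. Rudnick and Uebersch\"ar \cite{RU} proved an averaged statement of this kind on flat tori. Here it lets us pass from $\scrT_T$ to ordinary partial sums.

\begin{cor}\label{sums}
Let $X$ be compact and $h\in\scrH(\sigma_a,0)$. As $n\to\infty$,
\[
\sum_{i\leq n}\{h(\rho_i^a)-h(\rho_i)\}=\scrT_{\rho_n}(h)+o(1).
\]
\end{cor}
\begin{proof}
By \eqref{xicompact} the two sides differ by the integral of $f'\sum_{i>n}\mathbf 1_{[\lambda_i^a,\lambda_i)}$ over $\mu<\lambda_n$. There the sum is at most $N$, and it vanishes unless $\mu\geq\lambda^a_{n+1}$. On $[\lambda_{n+1}^a,\lambda_n)$ we have $\xi\geq1$, so by \eqref{clump} the length of this interval in the variable $\rho$ tends to zero. Finally, $h'$ is bounded on $\RR$ by Cauchy's estimate.
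\end{proof}

From now on we write $\tilde h(w)=h(-\i w)=f(\frac14-w^2)$. Let $\sigma_\Gamma<y'\leq y$ with $y>\sigma_a$, and take $R$ from Proposition \ref{expand}. Let $\scrC$ be the upward contour which follows $\Re w=y$ for $|\Im w|\leq R$ and $\Re w=y'$ for $|\Im w|\geq R$, the pieces being joined horizontally. For $y=y'$ it is a straight line. Let $\scrC_T$ be its part with $|\Im w|\leq T$.

\begin{prop}\label{trunc}
Suppose that $\tilde h$ is even and analytic near the closed region between $-\scrC$ and $\scrC$, and that $\tilde h$ and $\tilde h'$ are bounded in this region. Then as $T\to\infty$
\begin{equation}\label{truncf}
\scrT_T(h)=\frac1{2\pi\i}\int_{\scrC_T}\Big\{\tilde h(w)\sum_{j=1}^N\frac{D_j'}{D_j}(w)+\tilde h'(w)\sum_p\frac{A_p(w)}{k(p)}\Big\}\,dw+o(1).
\end{equation}
\end{prop}
\begin{proof}
Extend $\scrC_T$ by two horizontal segments to a path $\scrC_T^*$ from $-\i T$ to $\i T$. Its image in the $\lambda$-plane is a positively oriented simple closed curve, which crosses the real axis transversally at $\frac14-y^2$ and $\frac14+T^2$. Insert \eqref{herglotz} into the integral of $f'(\lambda)L_\lambda$ along this curve. The kernel $|\lambda-\mu|^{-1}$ is jointly integrable near the crossings, so Fubini's theorem and Cauchy's formula give
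\begin{equation}\label{cauchy}
\int_{\frac14-y^2}^{\frac14+T^2}f'(\mu)\xi(\mu)\,d\mu=\frac1{2\pi\i}\int_{\scrC_T^*}\tilde h'(w)\{L(w)-\Lambda_T\}\,dw .
\end{equation}
The constant $\Lambda_T$ could be inserted because $\tilde h(\i T)=\tilde h(-\i T)$.

The left side is $-\scrT_T(h)$. By Lemma \ref{height} the two added segments contribute $o(1)$. Integrate by parts on $\scrC_T$. The boundary terms are $o(1)$ by the same lemma, and so
\[
\scrT_T(h)=\frac1{2\pi\i}\int_{\scrC_T}\tilde h(w)\frac{Z'}{Z}(w)\,dw+o(1).
\]
Now substitute \eqref{Zexp} and integrate the orbit term by parts. Its boundary terms tend to zero by \eqref{major}.
\end{proof}

\section{The trace formula}

In this section and the next we prove Theorem \ref{thm3}. Theorems \ref{thm1} and \ref{thm2} then follow from Lemma \ref{bottom} and Corollary \ref{sums}. For \eqref{landau} one also uses that the largest $\rho_n\leq T$ is asymptotic to $T$, by Weyl's law.

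\subsection{Proof of part (a)}
Let $h\in\scrH(\sigma,\kappa)$ with $\kappa>\frac12$. If $\sigma>\sigma_a$, choose $y=y'\in(\sigma_a,\sigma)$. If $\sigma=\sigma_a>\sigma_\Gamma$, use Lemma \ref{critical} to choose $y'$ with
\[
\max(\sigma_\Gamma,w_{1,0},\dots,w_{N,0})<y'<\sigma_a .
\]
This fixes $R$. Then choose $y>\sigma_a$ so close to $\sigma_a$ that $\tilde h$ is analytic near the rectangle $|\Re w|\leq y$, $|\Im w|\leq R$.

In both cases Cauchy's estimate gives $|\tilde h|+|\tilde h'|\ll(1+|w|)^{-\kappa}$ between $-\scrC$ and $\scrC$, so Proposition \ref{trunc} applies. On $\scrC$ we have $D_j'/D_j\ll(1+|w|)^{-1}$, and $(1+|w|)^{-\kappa}\eta(w)$ is integrable. By \eqref{major} we may let $T\to\infty$ and integrate term by term:
\begin{equation}\label{termwise}
\lim_{T\to\infty}\scrT_T(h)=\frac1{2\pi\i}\int_{\scrC}\tilde h\sum_j\frac{D_j'}{D_j}\,dw+\sum_p\frac1{2\pi\i}\int_{\scrC}\tilde h'\,\frac{A_p}{k(p)}\,dw .
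\end{equation}
The sum over $p$ converges absolutely.

No $D_j$ vanishes in $\Re w\geq y'$, so in each term we may move $\scrC$ to the line $\Re w=y'$. On this line $\tilde h$, $\tilde h'$, $D_j'/D_j$ and $A_p$ are square integrable. By the Paley--Wiener theorem,
\[
\tilde h(w)=\int_\RR g(t)\e^{wt}dt,\qquad\tilde h'(w)=\int_\RR tg(t)\e^{wt}dt
\]
there, in the $L^2$ sense. Plancherel's theorem, together with Lemma \ref{pos} and \eqref{laplace}, identifies the terms of \eqref{termwise} with the absolutely convergent integrals $\int gW_0$ and $\int gW_p$. \qed

\subsection{Proof of part (b)}
Let $\sigma<\sigma_a$ and $\sigma_\Gamma<\sigma_a$. Choose $b$ with $\max(\sigma,w_{1,0},\dots,w_{N,0})<b<\sigma_a$, and let
\[
h(\rho)=\frac{\e^{-\rho^2}}{\rho^2+b^2}.
\]
Then $h\in\scrH(\sigma,\kappa)$ for all $\kappa$. The function $g$ is the convolution of a Gaussian with $\e^{-b|t|}/2b$, so $g(t)\asymp\e^{-b|t|}$. By Lemma \ref{pos} and \eqref{laplace}, every integral in \eqref{trace} is finite and positive. Since $W_p(t)=0$ for $t<\ell_0$, we have, uniformly in $p$,
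\[
\int_0^\infty gW_p\,dt\gg\int_0^\infty\e^{-\sigma_at}\,\frac{W_p(t)}t\,dt=\frac{A_p(\sigma_a)}{k(p)}.
\]
The sum over $p$ diverges by Lemma \ref{critical}. \qed

\subsection{Proof of part (c)}
Let $\ell$ be the length of a loop. Take $y=y'>\sigma_a$ and $b>\max(y,\sigma)$, and define $h\in\scrH(\sigma,\frac12)$ by
\[
\tilde h(w)=\e^{w\ell}(b-w)^{-1/2}+\e^{-w\ell}(b+w)^{-1/2}.
\]
In \eqref{truncf} the first term and the orbits with $k(p)\geq2$ give absolutely convergent integrals. It remains to treat the orbits which consist of one loop. On the line $w=y+\i x$,
\[
\tilde h'(w)=\ell\e^{w\ell}(b-w)^{-1/2}-\ell\e^{-w\ell}(b+w)^{-1/2}+O(|w|^{-3/2}).
\]
Combine this with \eqref{Gasymp}. The error terms are integrable in $|x|\geq1$ and summable over the loops. A loop of length $\ell'$ at $z_j$ leaves the two main terms
\[
\pm\frac{\ell\,\e^{y(\pm\ell-\ell')}}{2\pi\sqrt{8\pi\sinh\ell'}}\int_{1\leq|x|\leq T}\e^{\i x(\pm\ell-\ell')}F_j^\pm(x)\,dx,\qquad
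F_j^\pm(x)=\frac{(b\mp w)^{-1/2}\,w^{-1/2}}{D_j(w)} .
\]
The functions $F_j^\pm$ tend to zero and have integrable derivatives. Except for the upper sign with $\ell'=\ell$, the frequencies $\pm\ell-\ell'$ are bounded away from zero. Integration by parts then bounds the integrals uniformly, and their coefficients are summable by Lemmas \ref{green} and \ref{bottom}.

In the finitely many remaining terms $F_j^+(x)\sim2\pi/(m_j|x|\log|x|)$ as $x\to\pm\infty$. Hence $\scrT_T(h)\sim c\log\log T$ with $c>0$. \qed

\section{The wave trace}

We now prove the assertions of Theorem \ref{thm2}, with $\scrT_T$ on the left. Fix $t>0$ and $y>\sigma_a$. If $U$ vanishes on $(-\infty,0)$ and $\e^{-yv}U(v)$ is integrable, let $\widehat U$ be its Laplace transform and put
\[
I_TU(v)=\frac1{2\pi\i}\int_{y-\i T}^{y+\i T}\e^{wv}\widehat U(w)\,dw .
\]
By the Fourier inversion theorems, $I_TU(v)\to U(v)$ in each of two cases: if $U$ is continuously differentiable near $v$, or if $U$ is continuous and $\widehat U$ is integrable on the line.

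Let $U_p(v)=W_p(v)/v$ and $U=\sum_pU_p$. This sum is locally finite, and $\e^{-yv}U(v)$ is integrable by \eqref{laplace} and \eqref{major}. Apply Proposition \ref{trunc} to $h(\rho)=\cos\rho t$, that is, to $\tilde h(w)=\cosh wt$. We obtain
\begin{equation}\label{inv}
2\scrT_T(h)=I_TW_0(t)+I_TW_0(-t)+t\{I_TU(t)-I_TU(-t)\}+o(1).
\end{equation}
The two terms at $-t$ tend to zero, and $I_TW_0(t)\to W_0(t)$. We split $U$ into three parts.

First consider the orbits with $k(p)\geq2$. The convolution $q_\ell*q_{\ell'}$ is locally bounded, since each factor has only an inverse square root singularity. Its convolution with a locally integrable function supported in $[0,\infty)$ is continuous. So these $U_p$ are continuous, and so is their sum. By \eqref{major} the Laplace transform of the sum is integrable on the line. Inversion therefore holds at $t$.

Next consider the single loops of length $\ell\neq t$. The function $u_j*q_\ell$ vanishes on $(-\infty,\ell)$. It is smooth on $(\ell,\infty)$, as one sees by splitting the convolution integral in the middle and differentiating the smooth factor in each half. So the sum of these $U_p$ is smooth near $t$, and inversion holds again.

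If $t$ is not the length of a loop, nothing else remains, and \eqref{inv} gives \eqref{wave}. Otherwise let $p$ be a loop of length $t$ at $z_j$. By \eqref{Gasymp}, for $w=y+\i x$ and $x\to\pm\infty$,
\[
\e^{wt}A_p(w)\sim\frac{2\pi}{m_j\sqrt{8\pi w\sinh t}\,\log|x|},\qquad\Re w^{-1/2}\sim(2|x|)^{-1/2}.
\]
The integral $I_TU_p(t)$ is real, and it follows that
\[
I_TU_p(t)\sim\frac1{m_j\sqrt{\pi\sinh t}}\,\frac{\sqrt T}{\log T}.
\]
Each point of $\Gamma z_j$ at distance $t$ from $z_j$ accounts for $m_j$ such loops. Summing over them in \eqref{inv} gives \eqref{landau}. \qed

\section{Perturbed Eisenstein series}

In this section $X$ has finite area and $\nu\geq1$ cusps. We use the following facts from \cite{He} and \cite[Chapters 5--7]{Iw}. The Eisenstein series $E_{\mathfrak a}(z,\frac12+w)$ and the kernel $G_w^\Gamma$ are meromorphic in $w\in\CC$, and hence so is $S(w)$. The constant term of $E_{\mathfrak a}$ at the cusp $\mathfrak b$, at height $Y$, is $\delta_{\mathfrak{ab}}Y^{\frac12+w}+\Phi_{\mathfrak{ab}}(w)Y^{\frac12-w}$. That of $G^\Gamma_w(\cdot,z_j)$ is $Y^{\frac12-w}E_{\mathfrak b}(z_j,\frac12+w)/2w$ for large $Y$. Let $E(w)$ be the $\nu\times N$ matrix with entries $E_{\mathfrak a}(z_j,\frac12+w)$. The functional equations of the Eisenstein series and of the Green's function give
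\begin{equation}\label{fe}
E(w)=\Phi(w)E(-w),\qquad S(-w)=S(w)+\frac1{2w}E(w)^{\mathsf T}E(-w).
\end{equation}

Following the construction of \cite{U1} for $N=\nu=1$, we define
\[
E^a_{\mathfrak a}(z,\tfrac12+w)=E_{\mathfrak a}(z,\tfrac12+w)+\sum_{i,j}E_{\mathfrak a}(z_i,\tfrac12+w)\,(S(w)^{-1})_{ij}\,G^\Gamma_w(z,z_j).
\]
These functions solve the eigenvalue equation away from the $z_j$ and satisfy \eqref{bc}. Their constant terms define the scattering matrix
\[
\Phi_a(w)=\Phi(w)+\frac1{2w}E(w)S(w)^{-1}E(w)^{\mathsf T}.
\]
We put $\varphi(\frac12+w)=\det\Phi(w)$ and $\varphi_a(\frac12+w)=\det\Phi_a(w)$.

\begin{lem}\label{scat}
We have
\begin{equation}\label{ratio}
\varphi_a(\tfrac12+w)=\varphi(\tfrac12+w)\frac{Z(-w)}{Z(w)}.
\end{equation}
On the critical line $\varphi_a'/\varphi_a$ and $\varphi'/\varphi$ are real, even in $\rho$, and bounded above.
\end{lem}
\begin{proof}
By \eqref{fe}, $\Phi_a=\Phi\{1+\frac1{2w}E(-w)S(w)^{-1}E(w)^{\mathsf T}\}$. The identity $\det(1+AB)=\det(1+BA)$ and the second part of \eqref{fe} give \eqref{ratio}. Since $Z(\bar w)=\overline{Z(w)}$ and $|\varphi|=1$ on the critical line, we have $|\varphi_a|=1$ there. So the logarithmic derivatives are continuous, real and even on the line.

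Fix a height $Y$ above all the $z_j$, and let $w=\epsilon+\i\rho$ with $\epsilon>0$ and $\rho\neq0$. For $c\in\CC^\nu$ put $F=\sum c_{\mathfrak a}E^a_{\mathfrak a}$ and $c'=\Phi_a^{\mathsf T}c$. Let $F^Y$ be $F$ with its constant terms removed above height $Y$. In Green's formula the points $z_j$ contribute nothing, because the $a_j$ in \eqref{bc} are real. We therefore obtain the usual Maass--Selberg relation
\[
0\leq\|F^Y\|^2=\frac{Y^{2\epsilon}|c|^2-Y^{-2\epsilon}|c'|^2}{2\epsilon}+\frac{\Im\big(Y^{2\i\rho}\langle c,c'\rangle\big)}{\rho}.
\]
It implies $\|\Phi_a(w)\|\leq Y^{2\epsilon}(1+2\epsilon/|\rho|)$. Hence
\[
\frac{\varphi_a'}{\varphi_a}(\tfrac12+\i\rho)=\partial_\epsilon\log|\varphi_a(\tfrac12+\epsilon+\i\rho)|\Big|_{\epsilon=0}\leq2\nu\Big(\log Y+\frac1{|\rho|}\Big).
\]
This gives an upper bound for $|\rho|\geq1$, and continuity gives one for $|\rho|\leq1$. The same argument applies to $\varphi$.
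\end{proof}

\begin{proof}[Proof of Theorem \ref{thm4}]
Since $Z$ is meromorphic in $w$, the function $\xi$ is locally of bounded variation, with finitely many jumps in each bounded interval. By Lemma \ref{jump}, its jump at a point $\mu\neq\frac14$ is the difference of the multiplicities of $\mu$ for $H_a$ and $H$. Near $w=0$ we have $Z(w)\sim cw^{n_a}$. As $\mu$ passes through $\frac14$, the argument of $w$ increases from $0$ to $\pi/2$, so the jump there is $n_a/2$.

Between the jumps, $\xi$ is constant for $\mu<\frac14$, where $Z$ is real. For $\rho>0$, \eqref{ratio} gives $(\varphi_a/\varphi)(\frac12+\i\rho)=\exp\{-2\pi\i\,\xi(\frac14+\rho^2)\}$. So between the jumps
\[
\frac{d}{d\rho}\,\xi(\tfrac14+\rho^2)=-\frac1{2\pi}\Big\{\frac{\varphi_a'}{\varphi_a}-\frac{\varphi'}{\varphi}\Big\}(\tfrac12+\i\rho).
\]
Integration by parts in the definition of $\scrT_T(h)$ now gives \eqref{cusps}. The boundary term is at most $N|h(T)|=o(1)$.

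The same description of $\xi$ shows that
\[
\#\{n\mid\lambda_n^a\leq\tfrac14+T^2\}-\frac1{4\pi}\int_{-T}^T\frac{\varphi_a'}{\varphi_a}(\tfrac12+\i\rho)\,d\rho
\]
differs by $O(1)$ from the corresponding expression for $H$. The latter is $O(T^2)$ by Selberg's form of Weyl's law \cite[Chapter 11]{Iw}. By Lemma \ref{scat} the integrands are bounded above. Hence the counting functions and the integrals of $|\varphi_a'/\varphi_a|$ and $|\varphi'/\varphi|$ over $[-T,T]$ are each $O(T^2)$. This gives absolute convergence for $\kappa>2$.
\end{proof}

\section{Selberg's class of test functions}

If $\sigma_\Gamma<\sigma<\sigma_a$, a test function need not be defined at the lowest eigenvalues of $H_a$, and the sum over orbits can diverge. We deal with the first difficulty by omitting those eigenvalues, and with the second by summing over the short segments in closed form. For surfaces of finite area the result covers every $\sigma>\frac12$.

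Fix $y\in(\sigma_\Gamma,\sigma)$ with $Z(y)\neq0$. By Lemma \ref{jump}, $H_a$ has $r=\xi(\frac14-y^2)\leq N$ eigenvalues below $\frac14-y^2$. The relative trace with these eigenvalues omitted is
\[
\scrT_T^y(h)=-r\,\tilde h(y)-\int_{\frac14-y^2}^{\frac14+T^2}f'(\mu)\xi(\mu)\,d\mu .
\]
Indeed, if $\sigma\geq\sigma_a$, this equals $\scrT_T(h)-\sum_{n<r}h(\rho_n^a)$.

For $l>0$ let $S_l$ be the matrix obtained from \eqref{defS} by keeping only the finitely many segments of length at most $l$. Let $p$ be any sequence of $k=k(p)\geq1$ segments $(i_n,\gamma_n,j_n)$ of lengths $\ell_n>l$. With $i_{k+1}=i_1$, put
\[
A_p^l(w)=\prod_{n=1}^kG_w(\ell_n)\,(S_l(w)^{-1})_{j_ni_{n+1}} .
\]

\begin{thm}\label{thm5}
For all sufficiently large $l$, independently of $h$, and for every $h\in\scrH(\sigma,\kappa)$ with $\kappa>\frac12$,
\[
\lim_{T\to\infty}\scrT^y_T(h)=\frac1{2\pi\i}\int_{\Re w=y}\tilde h\,\tr(S_l^{-1}S_l')\,dw+\sum_p\frac1{2\pi\i\,k(p)}\int_{\Re w=y}\tilde h'A_p^l\,dw .
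\]
The integrals and the sum converge absolutely.
\end{thm}
\begin{proof}
The identity \eqref{cauchy} holds for the straight line $\Re w=y$, with the same proof. The only change is that $L$ now jumps by $2\pi\i r$ at $w=y$. In the integration by parts this jump accounts for the term $r\tilde h(y)$, and we obtain
\begin{equation}\label{last}
\scrT_T^y(h)=\frac1{2\pi\i}\int_{y-\i T}^{y+\i T}\tilde h(w)\frac{Z'}{Z}(w)\,dw+o(1).
\end{equation}

The matrix $S(w)$ is invertible on the line, and its inverse tends to zero at infinity. So $\|S^{-1}\|\leq C$ there. By Lemmas \ref{green} and \ref{bottom}, the sum of $|G_w(\ell)|$ over the segments longer than $l$ is at most $\epsilon_l(1+|w|)^{-1/2}$, where $\epsilon_l\to0$. Take $l$ so large that $4C\epsilon_l\leq1$. Then $\|S_l^{-1}\|\leq2C$, and
\[
\sum_{k(p)=k}|A_p^l(w)|\leq2^{-k}(1+|w|)^{-k/2}.
\]
As in Proposition \ref{expand}, it follows that $Z=\det S_l\cdot\exp\{-\sum_pA_p^l/k(p)\}$ near the line. Substitute this into \eqref{last} and integrate the orbit term by parts. By \eqref{Gasymp} and Cauchy's estimate, $S_l'(w)\ll(1+|w|)^{-1/2}$ on the line. Both integrands are therefore dominated by a multiple of $(1+|w|)^{-\kappa-\frac12}$, and we may let $T\to\infty$ term by term.
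\end{proof}

\end{document}
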